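# A SHORT PROOF OF THE SMALL-ENERGY ASYMPTOTICS FOR THE HALF-LINE MATRIX SCHRÖDINGER OPERATOR

Claude

*Autonomous unpublished manuscript*

**Abstract:** The half-line matrix Schrödinger operator is studied for an arbitrary selfadjoint boundary condition and an integrable selfadjoint potential with a finite second moment. A short, self-contained proof is given of the theorem of Aktosun, Klaus, and Weder on the two-term expansions at zero energy of the Jost matrix, its inverse, and the scattering matrix. The proof consists of Green's identity and an explicit approximate inverse of the Jost matrix, and it treats the generic and exceptional cases together. The coefficients are obtained in a basis-free form, and the original block formulas are also recovered.

**Mathematics Subject Classification (2020):** 34L25, 34L40, 81U05

**Keywords:** matrix Schrödinger equation, Jost matrix, scattering matrix, exceptional case, Green's identity

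**Short title:** A short proof of small-energy asymptotics

## 1. INTRODUCTION

This paper concerns the system
$$-\psi''+V(x)\,\psi=k^2\psi,\qquad x>0,\tag{1.1}$$
in which $V$ is a measurable $n\times n$ matrix function satisfying
$$V(x)^\dagger=V(x),\qquad \int_0^\infty dx\,(1+x)^2\,\|V(x)\|<+\infty.\tag{1.2}$$
At the origin we impose an arbitrary selfadjoint boundary condition
$$-B^\dagger\psi(0)+A^\dagger\psi'(0)=0,\tag{1.3}$$
described by two constant $n\times n$ matrices with
$$B^\dagger A=A^\dagger B,\qquad A^\dagger A+B^\dagger B>0.\tag{1.4}$$

A dagger stands for the adjoint, an asterisk for the complex conjugate, and $\|\cdot\|$ for the operator norm. Primes and overdots indicate derivatives in $x$ and in $k$, respectively. We write $I$ for the $n\times n$ identity matrix, $\overline{\mathbf C^+}$ for the closed upper half plane, and $[F;G]:=FG'-F'G$ for the Wronskian. Limits and derivatives at $k=0$ are taken within $\overline{\mathbf C^+}$ unless $k$ is said to be real.

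Let $J(k)$ and $S(k)$ be the Jost matrix and the scattering matrix, whose definitions are recalled in Section 4. The main result of Aktosun, Klaus, and Weder [5] says that $J(k)$, $k\,J(k)^{-1}$, and $S(k)$ are differentiable at $k=0$, and it gives their values and derivatives there. This is Theorem 5.1 of [5] in the generic case, where $J(0)$ is invertible, and Theorem 7.6 of [5] in the exceptional case, where it is not. Our goal is a simpler proof under the same hypotheses.

The difficulty lies in the exceptional case. A two-term expansion of $J(k)^{-1}$ then requires second-order information about $J(k)$, whereas (1.2) guarantees only one $k$-derivative of the Jost solution. In [5] that information comes from an auxiliary solution normalized at a point where the zero-energy Jost solution is invertible. The auxiliary solution is expanded with the help of an estimate from [4], and its Wronskian with the Jost solution is split into pieces that are estimated separately. Then $J(0)$ is put in Jordan form and a block matrix is inverted, the invertibility of the critical block being quoted from [4]. Related methods are used in [2,3,12] on the full line and in [7] for discrete operators, and the general theory is presented in the monograph [6]. We are not aware of a proof of the matrix theorem by a different route.

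Our proof needs none of those steps. Second-order information is required only for the directions in which the boundary data belong to a bounded zero-energy solution. In those directions $J(k)$ reduces to the Wronskian of the Jost solutions at energies $k^2$ and $0$, and Green's identity supplies the factor $k^2$ in that Wronskian exactly. We can then write down a matrix $N(k)$ with $J(k)N(k)=I+kL+o(k)$, and the theorem follows.

Several ingredients have precedents. The Volterra estimates are standard [1,3,9]. Comparing the solutions at energies $k^2$ and $0$ through Green's identity is the device behind Bethe's derivation of the effective-range formula [8]. For scalar operators on the line, Egorova, Kopylova, Marchenko, and Teschl [11] and Egorova, Holzleitner, and Teschl [10] reduce the exceptional case to essentially the same Wronskian. They estimate it through the Marchenko equation and obtain stronger, Wiener-algebra regularity in that setting. The correspondence between the kernels of $J(0)$ and $J(0)^\dagger$ through bounded solutions appears in [4]. The use of projections to remove a zero of a matrix function is classical in the study of bound states [1,13]. Our contribution is to combine these ideas into a direct proof of the matrix theorem, with the formulas (5.3) and (5.4). No result of the cited papers is used in the proofs.

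The paper is arranged as follows. In Section 2 we prove the facts we need about the Jost solution, and in Section 3 we expand the Wronskian. In Section 4 we relate that Wronskian to the Jost matrix. In Section 5 we prove the main result, Theorem 5.1. The last two sections are supplements: in Section 6 we convert the coefficients to the block form of [5], and in Section 7 we work out an example.

## 2. PROPERTIES OF THE JOST SOLUTION

For $k\in\overline{\mathbf C^+}$ the Jost solution to (1.1) is $f(k,x)=e^{ikx}m(k,x)$, where $m(k,\cdot)$ is the bounded solution to the Volterra equation
$$m=I+T_km,\qquad (T_ku)(x):=\int_x^\infty dy\left(\int_0^{y-x}ds\,e^{2iks}\right)V(y)\,u(y).\tag{2.1}$$
Let
$$\sigma(x):=\int_x^\infty dy\,(1+y)\,\|V(y)\|.$$
This function is bounded and tends to zero as $x\to+\infty$. It is integrable on $(0,+\infty)$ by (1.2) and Fubini's theorem.

**Proposition 2.1** *Suppose that $V$ satisfies (1.2). Then:*

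(a) *Equation (2.1) has a unique bounded solution, and*
$$\|m(k,x)-I\|+\|m'(k,x)\|\le e^{\sigma(0)}\sigma(x),\qquad k\in\overline{\mathbf C^+},\quad x\ge0.\tag{2.2}$$

(b) *For each $x\ge 0$, the matrices $f(k,x)$ and $f'(k,x)$ are differentiable at $k=0$.*

PROOF: We let $T_k$ act on bounded continuous matrix functions on $[0,+\infty)$, with the supremum norm. Its kernel is bounded by $y\,\|V(y)\|$, so integration over $x<y_1<\dots<y_j$ gives $\|T_k^j\|\le\sigma(0)^j/j!$. Hence $1-T_k$ is invertible and $\|m(k,x)\|\le e^{\sigma(0)}$. Inserting this bound in (2.1) and in its $x$-derivative
$$m'(k,x)=-\int_x^\infty dy\,e^{2ik(y-x)}\,V(y)\,m(k,y),\tag{2.3}$$
we get (2.2). A second differentiation confirms that $f$ solves (1.1).

Let $\dot T_0$ be the Volterra operator with kernel $i(y-x)^2V(y)$. We have
$$\left\|\frac{T_k-T_0}{k}-\dot T_0\right\|\le\int_0^\infty dy\,\|V(y)\|\int_0^y ds\,\left|\frac{e^{2iks}-1}{k}-2is\right|.$$
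Since $|e^{iz}-1|\le|z|$ on $\overline{\mathbf C^+}$, the inner integrand is at most $4s$. By (1.2) and dominated convergence, the right-hand side tends to zero with $k$. Thus $T_k$, and with it $(1-T_k)^{-1}$, is differentiable at $k=0$ in operator norm. Therefore $m(k,\cdot)$ is differentiable there in the supremum norm. The difference quotient of the integrand in (2.3) is then bounded by a constant times $(1+y)\|V(y)\|$, so $m'(k,x)$ is differentiable at $k=0$ as well. ∎

We will use the abbreviations
$$f_0(x):=f(0,x),\qquad g(k,x):=f(-k^*,x)^\dagger=e^{ikx}\,m(-k^*,x)^\dagger.$$
Note that $g(0,x)=f_0(x)^\dagger$. Because $V$ is selfadjoint, almost everywhere we have
$$f_0''=Vf_0,\qquad g''=gV-k^2g.\tag{2.4}$$

## 3. A WRONSKIAN IDENTITY

In this section we obtain the only second-order expansion that the proof requires. Define
$$W(k,x):=[g(k,x);f_0(x)],\qquad Q(x):=\int_x^\infty dy\,[f_0(y)^\dagger f_0(y)-I].\tag{3.1}$$
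The integral converges by (2.2).

**Proposition 3.1** *Suppose that $V$ satisfies (1.2). Then, for each $x\ge0$, we have $W(0,x)=0$ and*
$$W(k,x)=-ik\,e^{ikx}I-k^2\,Q(x)+o(k^2),\qquad k\to0\text{ in }\overline{\mathbf C^+}.\tag{3.2}$$

PROOF: From (2.4) we get $W'=k^2gf_0$, and so
$$\left(W+ik\,e^{ikx}I\right)'=k^2\left(gf_0-e^{ikx}I\right).$$
By (2.2), the matrix $W+ik\,e^{ikx}I$ tends to zero as $x\to+\infty$, and $\|gf_0-e^{ikx}I\|\le c\,\sigma(x)$ with $c$ independent of $k\in\overline{\mathbf C^+}$. Integration gives the exact formula
$$W(k,x)=-ik\,e^{ikx}I-k^2\int_x^\infty dy\,[g(k,y)\,f_0(y)-e^{iky}I].$$
Since $\sigma$ is integrable, the integral tends to $Q(x)$ as $k\to0$ by dominated convergence. ∎

The matrix called $P(k)$ in [5] equals $-W(-k^*,a)^\dagger$, so (3.2) also proves the expansion in Theorem 3.1 of [5].

## 4. THE JOST MATRIX AND BOUNDED ZERO-ENERGY SOLUTIONS

The Jost matrix and the scattering matrix are
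$$J(k):=g(k,0)\,B-g'(k,0)\,A,\qquad S(k):=-J(-k)\,J(k)^{-1}.\tag{4.1}$$
The former is defined for $k\in\overline{\mathbf C^+}$ and the latter for real $k\ne0$. We need $J(k)^{-1}$ only for small $k\neq0$, where its existence will be proved below. Let
$$J_0:=J(0)=f_0(0)^\dagger B-f_0'(0)^\dagger A,\qquad J_1:=\dot f'(0,0)^\dagger A-\dot f(0,0)^\dagger B.\tag{4.2}$$

Let $\Pi$ be the orthogonal projection onto the kernel of $J_0^\dagger$. By (4.2), that kernel consists of the vectors $\xi$ for which the bounded solution $f_0(x)\,\xi$ satisfies (1.3). The generic case is the case $\Pi=0$.

Let $J_0^+$ be the Moore–Penrose inverse of $J_0$. It vanishes on the range of $\Pi$ and sends each vector in the range of $J_0$ to its preimage of least norm. Hence
$$J_0J_0^+=I-\Pi,\qquad J_0^+\Pi=0.\tag{4.3}$$
Finally, let
$$M:=(A^\dagger A+B^\dagger B)^{-1}\,[A^\dagger f_0(0)+B^\dagger f_0'(0)]\,\Pi.\tag{4.4}$$

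**Proposition 4.1** *Suppose that (1.2) and (1.4) hold. Then*
$$J(k)\,M=W(k,0)\,\Pi,\qquad k\in\overline{\mathbf C^+}.\tag{4.5}$$

PROOF: By (1.4), the matrices $\begin{bmatrix}B^\dagger&-A^\dagger\end{bmatrix}$ and $\begin{bmatrix}A\\ B\end{bmatrix}$ both have rank $n$, and their product is zero. Thus the kernel of the first is the range of the second. The equation $J_0^\dagger\Pi=0$ says that the columns of $\begin{bmatrix}f_0(0)\,\Pi\\ f_0'(0)\,\Pi\end{bmatrix}$ lie in that kernel. Hence there is a matrix $\widetilde M$ with
$$A\widetilde M=f_0(0)\,\Pi,\qquad B\widetilde M=f_0'(0)\,\Pi.$$
Multiplying these equations on the left by $A^\dagger$ and $B^\dagger$, respectively, and adding, we find $\widetilde M=M$. Substituting them in (4.1) gives (4.5). ∎

## 5. SMALL-$k$ BEHAVIOR OF $J(k)$, $J(k)^{-1}$, AND $S(k)$

We can now prove the main result, for the generic and exceptional cases together. Set
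$$L:=J_1J_0^+-i\,Q(0)\,\Pi.\tag{5.1}$$

**Theorem 5.1** *Suppose that (1.2) and (1.4) hold. Then:*

(a) *The Jost matrix is differentiable at $k=0$, with*
$$J(k)=J_0+k\,J_1+o(k),\qquad k\to0\text{ in }\overline{\mathbf C^+}.\tag{5.2}$$

(b) *The matrix $J(k)$ is invertible for all small nonzero $k\in\overline{\mathbf C^+}$, and*
$$J(k)^{-1}=\frac ik\,M+J_0^+-i\,ML+o(1),\qquad k\to0\text{ in }\overline{\mathbf C^+}.\tag{5.3}$$
*Thus $k\,J(k)^{-1}$, extended by continuity, is differentiable at $k=0$. The matrices $M$ and $\Pi$ have the same rank, so $J(k)^{-1}$ has a simple pole at $k=0$ precisely in the exceptional case.*

(c) *The scattering matrix, extended by continuity, is differentiable at $k=0$, with*
$$S(k)=2\Pi-I+2k\left[(I-\Pi)\,J_1J_0^++i\,\Pi\,Q(0)\,\Pi\right]+o(k),\qquad k\to0\text{ in }\mathbf R.\tag{5.4}$$

PROOF: Part (a) follows from (4.1) and Proposition 2.1(b).

For (b), define for $k\ne0$
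$$N(k):=J_0^++\frac ik\,M,\qquad G(k):=J(k)\,N(k).$$
From (4.3) and (5.2), and from (4.5) and (3.2), we obtain respectively
$$J(k)\,J_0^+=I-\Pi+k\,J_1J_0^++o(k),\qquad \frac ik\,J(k)\,M=\Pi-ik\,Q(0)\,\Pi+o(k).$$
The sum of these is
$$G(k)=I+kL+o(k).\tag{5.5}$$
Hence $G(k)$ is invertible for small $k\ne0$, and so is its square factor $J(k)$. Moreover,
$$J(k)^{-1}=N(k)\,G(k)^{-1}=\left(J_0^++\frac ik\,M\right)\left(I-kL+o(k)\right),$$
which is (5.3). The terms of order zero and one in (4.5) read
$$J_0M=0,\qquad J_1M=-i\,\Pi.\tag{5.6}$$
The second equality and $M=M\Pi$ show that $M$ and $\Pi$ have the same rank.

For (c), let $S_0:=2\Pi-I$. Since $J_0^+\Pi=0$ and $M\Pi=M$, we have $-N(k)=N(-k)\,S_0$. Therefore, for small real $k\ne0$,
$$S(k)=-J(-k)\,N(k)\,G(k)^{-1}=G(-k)\,S_0\,G(k)^{-1}=S_0-k\,(LS_0+S_0L)+o(k).$$
Now
$$LS_0+S_0L=2\,\Pi L\Pi-2\,(I-\Pi)L(I-\Pi),$$
while (4.3) and (5.1) give $L\Pi=-i\,Q(0)\,\Pi$ and $L(I-\Pi)=J_1J_0^+$. This proves (5.4). ∎

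In the generic case we have $\Pi=M=0$ and $J_0^+=J_0^{-1}$. Then (5.5) and (5.4) give
$$J(k)^{-1}=J_0^{-1}-k\,J_0^{-1}J_1J_0^{-1}+o(k),\qquad S(k)=-I+2k\,J_1J_0^{-1}+o(k),$$
which are the formulas in Theorem 5.1 of [5].

## 6. THE COEFFICIENTS IN BLOCK FORM

Theorem 5.1 determines all the coefficients explicitly. In Theorem 7.6 of [5] the same coefficients are written in terms of an auxiliary point and a special basis. In this section we derive those expressions too.

Fix $a\ge0$ such that $f_0(a)$ is invertible; by (2.2), every large $a$ will do. Let $\varphi(x)$ solve $\varphi''=V\varphi$ with $\varphi(0)=A$ and $\varphi'(0)=B$, and write $h(x):=\dot f(0,x)$. Define
$$\Gamma:=h(a)^\dagger[f_0(a)^\dagger]^{-1},\qquad \mathcal R:=f_0(a)^{-1}\varphi(a),$$
$$F_2:=[aI-i\Gamma-Q(a)]\,\mathcal R-\int_0^a dy\,f_0(y)^\dagger\varphi(y).\tag{6.1}$$
By Proposition 2.1(b), for small $k$ we may also define
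$$U(k):=f_0(a)^\dagger g(k,a)^{-1}=I+k\,\Gamma+o(k).\tag{6.2}$$
The bracket in (6.1) is $-q_1(a)^\dagger$ in the notation of [5]. Hence part (b) of the next proposition shows that $F_2$ is the matrix defined in (7.12) of [5].

**Proposition 6.1** *Suppose that (1.2) and (1.4) hold. Then:*

(a) *As $k\to0$ in $\overline{\mathbf C^+}$,*
$$U(k)\,J(k)=J_0-ik\,\mathcal R+k^2F_2+o(k^2).\tag{6.3}$$

(b) *The function $\omega_1(x):=f_0(x)\int_a^x dy\,h^\dagger f_0+h(x)\int_a^x dy\,f_0^\dagger f_0$ satisfies*
$$i\,[\omega_1'(0)^\dagger A-\omega_1(0)^\dagger B]=-\int_0^a dy\,f_0(y)^\dagger\varphi(y).$$

PROOF: The function $\chi:=\varphi-f_0\mathcal R$ vanishes at $a$. Integrating $[g;\varphi]'=k^2g\varphi$ over $(0,a)$, we therefore get
$$J(k)=g(k,a)\,\chi'(a)+W(k,a)\,\mathcal R-k^2\int_0^a dy\,g(k,y)\,\varphi(y).$$
At $k=0$ this says $J_0=f_0(a)^\dagger\chi'(a)$. Multiplication by $U(k)$ thus turns the first term on the right into $J_0$. Applying (3.2) and (6.2) to the other two terms gives (6.3).

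For (b), note that $k$ enters (1.1) only through $k^2$. Smooth dependence on the parameter and on the initial values then gives $h''=Vh$ and $h'=\dot f'(0,\cdot)$. From (3.2) and its adjoint,
$$[f_0^\dagger;f_0]=0,\qquad [h^\dagger;f_0]=[f_0^\dagger;h]=iI.$$
The Wronskian $[g;f]$ is independent of $x$ and vanishes at infinity by (2.2). Hence
$$[g-f_0^\dagger;f-f_0]=W(-k^*,x)^\dagger-W(k,x)=o(k^2),$$
and division by $k^2$ gives $[h^\dagger;h]=0$. These four Wronskians say that
$$\begin{bmatrix}h'^\dagger&-h^\dagger\\ f_0'^\dagger&-f_0^\dagger\end{bmatrix}\begin{bmatrix}f_0&h\\ f_0'&h'\end{bmatrix}=-i\begin{bmatrix}I&0\\0&I\end{bmatrix}.$$
The two factors therefore commute, which yields $f_0h^\dagger+hf_0^\dagger=0$ and $f_0'h^\dagger+h'f_0^\dagger=iI$. Consequently $\omega_1''=V\omega_1+if_0$ and $\omega_1(a)=\omega_1'(a)=0$. Integrating $[\omega_1^\dagger;\varphi]'=if_0^\dagger\varphi$ over $(0,a)$ proves (b). ∎

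Now let $\mu\ge1$ be the dimension of the kernel of $J_0$. Take any invertible matrices $X$ and $Y$ for which the first equality below holds with $\mathcal D_0$ invertible of size $n-\mu$, and define the remaining blocks by the other two:
$$XJ_0Y=\begin{bmatrix}0&0\\0&\mathcal D_0\end{bmatrix},\quad -iX\mathcal RY=\begin{bmatrix}\mathcal A_1&\mathcal B_1\\ \mathcal C_1&\mathcal D_1\end{bmatrix},\quad XF_2Y=\begin{bmatrix}\mathcal A_2&\mathcal B_2\\ \mathcal C_2&\mathcal D_2\end{bmatrix}.\tag{6.4}$$
The choice in [5] is $X=P_2\mathcal S^{-1}$ and $Y=\mathcal SP_1$, where the columns of $\mathcal S$ form a Jordan basis for $J_0$ and $P_1,P_2$ are permutation matrices. With that choice, (6.4) and the next theorem give the formulas (7.31)–(7.39) of [5].

**Theorem 6.2** *Suppose that (1.2) and (1.4) hold and that $J_0$ is not invertible. Then $\mathcal A_1$ is invertible, and:*

(a) *The derivative of the Jost matrix is*
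$$J_1=-\Gamma J_0+X^{-1}\begin{bmatrix}\mathcal A_1&\mathcal B_1\\ \mathcal C_1&\mathcal D_1\end{bmatrix}Y^{-1}.$$

(b) *With $\mathcal K:=Y\operatorname{diag}\{\mathcal A_1^{-1},0\}\,X$, as $k\to0$ in $\overline{\mathbf C^+}$ we have*
$$J(k)^{-1}=\frac1k\,\mathcal K+\mathcal K\,\Gamma+Y\begin{bmatrix}\mathcal A_1^{-1}(\mathcal B_1\mathcal D_0^{-1}\mathcal C_1-\mathcal A_2)\mathcal A_1^{-1}&-\mathcal A_1^{-1}\mathcal B_1\mathcal D_0^{-1}\\ -\mathcal D_0^{-1}\mathcal C_1\mathcal A_1^{-1}&\mathcal D_0^{-1}\end{bmatrix}X+o(1).$$

(c) *With $\mathcal T:=(\mathcal D_1-\mathcal C_1\mathcal A_1^{-1}\mathcal B_1)\mathcal D_0^{-1}$, we have*
$$S(0)=X^{-1}\Sigma X,\qquad \Sigma:=\begin{bmatrix}I_\mu&0\\ 2\,\mathcal C_1\mathcal A_1^{-1}&-I_{n-\mu}\end{bmatrix},$$
$$\dot S(0)=\Gamma S(0)+S(0)\,\Gamma+2X^{-1}\begin{bmatrix}-\mathcal A_2\mathcal A_1^{-1}&0\\ -(\mathcal T\mathcal C_1+\mathcal C_1\mathcal A_1^{-1}\mathcal A_2)\mathcal A_1^{-1}&\mathcal T\end{bmatrix}X.$$

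PROOF: The first-order terms in (6.3) give $J_1+\Gamma J_0=-i\mathcal R$, which is (a). Combined with (5.6), this also gives $\mathcal RM=\Pi$.

By (6.3) and (6.4), we can factor $k$ out of the first $\mu$ columns of $XU(k)J(k)Y$ and write
$$XU(k)J(k)Y=H(k)\operatorname{diag}\{kI_\mu,I_{n-\mu}\},\qquad H(k)=H_0+kH_1+o(k),$$
where
$$H_0:=\begin{bmatrix}\mathcal A_1&0\\ \mathcal C_1&\mathcal D_0\end{bmatrix},\qquad H_1:=\begin{bmatrix}\mathcal A_2&\mathcal B_1\\ \mathcal C_2&\mathcal D_1\end{bmatrix}.$$
The last $n-\mu$ columns of $X^{-1}H_0$ span the range of $J_0$. Its first $\mu$ columns span $\mathcal R(\ker J_0)$, which contains the range of $\Pi$ because $J_0M=0$ and $\mathcal RM=\Pi$. Hence $H_0$ is invertible. So is $\mathcal A_1$, and
$$H_0^{-1}=\begin{bmatrix}\mathcal A_1^{-1}&0\\ -\mathcal D_0^{-1}\mathcal C_1\mathcal A_1^{-1}&\mathcal D_0^{-1}\end{bmatrix},\qquad H(k)^{-1}=H_0^{-1}-k\,H_0^{-1}H_1H_0^{-1}+o(k).$$
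Inserting this and (6.2) in
$$J(k)^{-1}=Y\operatorname{diag}\{k^{-1}I_\mu,I_{n-\mu}\}\,H(k)^{-1}XU(k),$$
we obtain (b).

With $\Delta:=\operatorname{diag}\{I_\mu,-I_{n-\mu}\}$, the same factorization gives
$$S(k)=U(-k)^{-1}X^{-1}\,H(-k)\,\Delta\,H(k)^{-1}\,XU(k).$$
Since $H_0\Delta H_0^{-1}=\Sigma$, we have
$$H(-k)\,\Delta\,H(k)^{-1}=\Sigma-k\,(H_1\Delta+\Sigma H_1)H_0^{-1}+o(k),$$
where
$$H_1\Delta+\Sigma H_1=2\begin{bmatrix}\mathcal A_2&0\\ \mathcal C_1\mathcal A_1^{-1}\mathcal A_2&-\mathcal T\mathcal D_0\end{bmatrix}.$$
Together with (6.2), this proves (c). ∎

## 7. AN EXPLICIT EXAMPLE

We close by checking Theorem 5.1 in an exceptional case where both terms of $\dot S(0)$ in (5.4) are nonzero. Let $n=2$, choose $b>0$ with $\coth b=2$, and take
$$V(x)=\begin{bmatrix}\dfrac{2}{\sinh^2(x+b)}&0\\0&0\end{bmatrix},\qquad A=\begin{bmatrix}0&1\\0&1\end{bmatrix},\qquad B=\begin{bmatrix}-1&-3/2\\1&0\end{bmatrix}.$$
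The condition (1.3) becomes $\psi_1(0)=\psi_2(0)$ and $\psi_1'(0)+\psi_2'(0)=-\tfrac32\psi_1(0)$. The Jost solution and the Jost matrix are
$$f(k,x)=e^{ikx}\begin{bmatrix}\dfrac{k+i\coth(x+b)}{k+i}&0\\0&1\end{bmatrix},\qquad J(k)=\begin{bmatrix}-\dfrac{k+2i}{k+i}&\dfrac{k(1-2ik)}{2(k+i)}\\ 1&-ik\end{bmatrix}.$$
The matrices entering Theorem 5.1 are
$$J_0=\begin{bmatrix}-2&0\\1&0\end{bmatrix},\qquad J_1=\begin{bmatrix}-i&-i/2\\0&-i\end{bmatrix},\qquad Q(0)=\begin{bmatrix}1&0\\0&0\end{bmatrix},$$
$$\Pi=\frac15\begin{bmatrix}1&2\\2&4\end{bmatrix},\quad J_0^+=\frac15\begin{bmatrix}-2&1\\0&0\end{bmatrix},\quad M=\frac15\begin{bmatrix}0&0\\2&4\end{bmatrix},\quad L=\frac i5\begin{bmatrix}1&-3\\0&0\end{bmatrix}.$$
Thus (5.3) and (5.4) give
$$J(k)^{-1}=\frac{i}{5k}\begin{bmatrix}0&0\\2&4\end{bmatrix}+\frac1{25}\begin{bmatrix}-10&5\\2&-6\end{bmatrix}+o(1),$$
$$S(k)=\frac15\begin{bmatrix}-3&4\\4&3\end{bmatrix}+\frac{2ik}{25}\begin{bmatrix}9&-2\\-2&6\end{bmatrix}+o(k).$$
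These agree with the expansions of the exact expressions
$$J(k)^{-1}=\frac1{5-4ik}\begin{bmatrix}2ik-2&1-2ik\\ 2+2i/k&2+4i/k\end{bmatrix},\qquad S(k)=\frac1{5-4ik}\begin{bmatrix}\dfrac{3(k+i)}{k-i}&4(1-ik)\\ 4(1-ik)&3\end{bmatrix}.$$
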